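\documentclass[pra,10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dia}{\text{dia}}
\newcommand{\air}{\text{air}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Chip-based microcavities for NV centers from a single vertical etch of bulk diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A microcavity for nitrogen-vacancy centers is designed which needs no high-index film, membrane or undercut. For an etch $N\ge25$ material wavelengths deep, it is proved to have a Purcell factor above $N^2/42$ and $Q>N^3/25$. The quadratic law is optimal in its symmetry class. For masks with a complete two-dimensional band gap, the Purcell factor grows without bound even when every sidewall is vertically striated.
\end{abstract}

\maketitle

\noindent A central difficulty in building optical interfaces to nitrogen-vacancy (NV) centers is that light confined near a bulk diamond surface leaks into the crystal below. Barclay \emph{et al.}\ \cite{barclay} overcame it with a gallium phosphide (GaP) microdisk whose sidewalls were etched on into the diamond. They measured $Q>25000$. For a thinner disk with $Q\sim9000$ they predicted a zero-phonon line (ZPL) enhancement $F\sim17$, rising to 47 if it reached $Q=25000$. GaP photonic crystals on diamond have since attained cooperativities above unity \cite{yama}, and undercut beams \cite{burek} and transferred films \cite{ding} have exceeded $Q=10^5$. These devices either add a higher-index material or isolate the diamond from a substrate, and fabrication imperfections limit their $Q$. Wires and gratings that are simply etched into bulk diamond \cite{babinec,zheng} have served mainly to improve collection.

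Here we show that the vertical diamond etch of Ref.\ \cite{barclay} is enough by itself. Taken sufficiently deep, it gives arbitrarily large $F$ and $Q$, with the NV at an antinode. The confinement comes from a mode of nearly zero vertical group velocity. This mechanism is known: it was simulated for cavities on a substrate by Ibanescu \emph{et al.}\ \cite{ibanescu} and for thick slabs by Kim \emph{et al.}\ \cite{kim}, and a cubic growth of $Q$ is familiar at band edges \cite{bulgakov}. Our mask follows the Bragg fiber of Ref.\ \cite{yeh}, and our main tool is the Rellich identity of rough surface scattering \cite{cwm,lr}. To our knowledge three results are new: explicit lower bounds for a structure continuous with its own substrate, an upper bound with the same exponent, and unbounded enhancement at fixed sidewall roughness. All are derived from Maxwell's equations for lossless media. No measurement or simulation is reported.

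\begin{table}[b]
\begin{tabular}{l c r}
Feature & Units of $\lambda/2\pi n$ & At 637 nm\\ \hline\hline
Post radius & 5.42--5.44 & 227 nm\\
Trench widths & 3.80--4.14 & 159--173 nm\\
Ring widths & 1.57--1.58 & 66 nm\\
NV radial position $\rho_o$ & 1.84 & 77 nm
\end{tabular}
\caption{Microcavity dimensions.}\label{tab}
\end{table}

The device is a diamond post ($n=2.42$) surrounded by concentric air trenches of depth $h=N\lambda/n$, with the dimensions in Table \ref{tab}. Let $F$ be the emission rate of a point dipole at wavelength $\lambda$, relative to bulk diamond. Our main result is that for every $N\ge25$ the mask defined below gives
\begin{equation}\label{main}
F>\frac{N^2}{42},\qquad Q>\frac{N^3}{25}.
\end{equation}
The first bound holds for an azimuthal dipole at radius $\rho_o$, optimally placed within $h/7$ of mid-depth. In the second, $Q=2\omega U_E/P_\text{rad}$ for the cavity driven in its radial mode, where $U_E$ is the electric energy in the etched layer.

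We measure lengths in units of $\lambda/2\pi n$, so that $h=2\pi N$ and the vacuum wavenumber is $k=1/n$. We put $\Delta=1-k^2>0.829$. The etched layer is $|z|<h/2$, and its bottom and top are labeled $b$ and $t$. Azimuthal harmonics and mirror parities radiate independently. Hence $F\ge F_0$, the contribution of fields $\mathbf E=\hat{\boldsymbol\phi}\,u(\rho,z)/\sqrt{2\pi\rho}$. For these, Maxwell's equations reduce exactly to
\begin{equation}\label{wave}
-u''+Lu=f,\qquad L=-\partial_\rho^2+\frac{3}{4\rho^2}-k^2\epsilon .
\end{equation}
Primes denote $\partial_z$, and norms and inner products are those of $L^2(d\rho)$. A unit dipole in bulk has $\Im E=1/6\pi$ at its own position, so
\begin{equation}\label{F0}
F_0=3\mathcal G/\rho_o ,
\end{equation}
where $\mathcal G$ is the imaginary part of the Green function of Eq.\ (\ref{wave}) at the emitter.

Outside the layer, $L$ is diagonalized by the unitary transform $\hat u(q)=\int\sqrt{q\rho}\,J_1(q\rho)u\,d\rho$. For an outgoing field define
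\begin{equation}
P_j=\int_0^{k_j}\!\!\sqrt{k_j^2-q^2}\,|\hat u_j|^2dq,\qquad k_b=1,\ k_t=k,
\end{equation}
and let $X_j$ be the integral of $(q^2-k_j^2)^{1/2}|\hat u_j|^2$ over $q>k_j$. With $\partial_\text{in}$ directed into the layer, $\ip{u}{\partial_\text{in}u}_j=X_j-iP_j$. The emitted power is proportional to $P=P_b+P_t=\Im\int\ip{f}{u}dz$.

Consider any profile without undercut, in which diamond fills $z<Z(\rho)$ with $|Z|\le h/2$. The momentum flux
\begin{equation}\label{flux}
T=\|u'\|^2-\ip{u}{Lu}
\end{equation}
obeys the Rellich identity $T'=-2\Re\ip{u'}{f}-\ip{u}{L'u}$. Since $L$ increases with $z$, the last term lowers $T$, by a total of $\Delta\int|u(\rho,Z)|^2d\rho$. Also $T\le2P_b$ in the substrate and $T\ge0$ in the air.

These facts make the problem well posed. With $\|\cdot\|_*$ the norm over the layer, both $T$ and its total drop are at most $\Theta=2\|f\|_*(\|u\|_*+\|u'\|_*)$. Integrating $\Re\ip{u}{u'}'$ across the layer, and $u'$ from the surface, gives
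\begin{align*}
2\|u'\|_*^2&\le h\Theta+\|f\|_*\|u\|_*,\\
\|u\|_*^2&\le2h\Theta/\Delta+2h^2\|u'\|_*^2 .
\end{align*}
Thus, for $h\ge1$ and uniformly in $Z$,
\begin{equation}\label{apriori}
\|u\|_*+\|u'\|_*\le Ch^3\|f\|_* .
\end{equation}
Such a bound implies existence and uniqueness of the outgoing solution by the variational argument of Refs.\ \cite{cwm,lr}.

The mask is built around a solution of $Lv=-\alpha^2v$ with $0<\alpha\le0.02$. In the post, $v=\sqrt{\pi x/2}\,J_1(x)$ with $x=\rho\sqrt{1-\alpha^2}$. The post ends at the second extremum of $v$, $\rho=a_1$, where $x=5.427$. Air then extends from each extremum $a_j$ to the next zero $b_j$, and diamond from $b_j$ to the next extremum $a_{j+1}$. Put $A_j=|v(a_j)|$. Tabulated Bessel values give $1<A_1<1.01$ and $2.66<\int_0^{a_1}v^2<2.69$. The NV lies at the maximum of $J_1$, where $\rho_o<1.842$ and $v(\rho_o)>0.9894$.

In each trench or ring, $\partial_\rho^2v=-p^2v$ with $p_-\le p\le p_+$. If $A$ is the extreme value of $|v|$ there, integration gives
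\[
p_-\sqrt{A^2-v^2}\le|\partial_\rho v|\le p_+\sqrt{A^2-v^2}.
\]
The width, $\int|v|$ and $\int v^2$ therefore lie between the values of $\pi/2p$, $A/p$ and $\pi A^2/4p$ at $p=p_\pm$. In the trenches $\rho>5.42$, so $[p_-,p_+]=[0.38,k]$. In the rings $\rho>9.22$, so $[p_-,p_+]=[0.995,1]$. This gives Table \ref{tab}, and continuity of the slope at $b_j$ gives $A_{j+1}\le0.416A_j$. Split $v=v_\dia+v_\air$ by material. Summing the geometric series, with the Cauchy--Schwarz inequality in the post, we find
\begin{equation}\label{norms}
\|v_\dia\|^2\le2.86,\quad\|v_\air\|^2\le2.56,\quad\|v\|^2\ge4.5,
\end{equation}
and $\int|v_\dia|,\int|v_\air|\le4.56$. Since $|\sqrt xJ_1(x)|\le0.826$,
\begin{equation}\label{sup}
|\hat v_\dia|^2,\ |\hat v_\air|^2\le14.2 .
\end{equation}
Set $e=v/\|v\|$ and $s=17/\|v\|^2<4$. We fix $\alpha$ by the resonance condition
\begin{equation}\label{res}
\cot\theta=\alpha s/2,\qquad\theta=\alpha h/2<\pi/2 .
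\end{equation}
The depth so defined is continuous in $\alpha$, diverges as $\alpha\to0$, and is below $50\pi$ at $\alpha=0.02$. Every $N\ge25$ is therefore obtained, with $\alpha<1/2N$.

The mode $e$ is the only slow one, because in the layer
\begin{equation}\label{gap}
\operatorname{spec}L\subset(-\infty,-\tfrac14]\cup\{-\alpha^2\}\cup[\tfrac1{16},\infty).
\end{equation}
To see this, impose a Dirichlet condition at $b_J$. Then $v$ has $J$ interior zeros, so $-\alpha^2$ is eigenvalue number $J+1$.

There are $J$ disjoint intervals whose lowest Dirichlet eigenvalue is below $-1/4$. One is the post, for which $(3.832/5.42)^2-1<-1/4$. The others are the $J-1$ rings, each with a length 1.9 of air on both sides. On these $3/4\rho^2<0.015$, so at eigenvalue $-1/4$ the wavenumber in diamond exceeds 0.857 and the decay constant in air is below 0.308. Sturm comparison applies because
\[
0.857\tan(0.857\times0.785)>0.308\coth(0.308\times1.9),
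\]
the two sides being 0.68 and 0.59. By the min-max principle the first $J$ eigenvalues are below $-1/4$.

Next impose $J+1$ zeros, at the ring centers and at $a_1-0.79$ and $(a_1-0.79)/2$, and drop the positive term $3/4\rho^2$. The two inner intervals have lowest eigenvalue above $(\pi/2.33)^2-1>1/16$. Each remaining interval is a trench with at most 0.79 of diamond on either side. At eigenvalue $1/16$ its total phase is at most
\[
0.483\times4.14+2\arctan\!\big[\tfrac{0.483}{1.031}\tan(1.031\times0.79)\big]<\pi .
\]
Hence eigenvalue number $J+2$ exceeds $1/16$. Strong resolvent convergence as $J\to\infty$ gives Eq.\ (\ref{gap}).

We now drive the cavity with $f=e\,\delta(z)$ and decompose $u=\psi(z)e+w_-+w_+$ according to Eq.\ (\ref{gap}), so that $P=\Im\psi(0)$. The first step is to bound $\psi$ at the two ends by
\begin{align}
R_b&=X_b+P_b+3\Delta\|u_{b,\air}\|^2,\nonumber\\
R_t&=X_t+7P_t+\Delta\|u_{t,\dia}\|^2 .
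\end{align}
Write $X_b+P_b=\int W_b|\hat u_b|^2dq$ and $X_t+7P_t=\int W_t|\hat u_t|^2dq$. For any $\tau>0$ we have $1/W\le1/\tau+(1/W-1/\tau)_+$. Taking $W$ as the variable on each side of its zero shows that the last term integrates to at most
\begin{align*}
\tfrac\tau2\big[1+(1-\tau^2)^{-1/2}\big]&<0.466 &&(W_b,\ \tau=0.44),\\
\tfrac\tau2\big[1/k+1/(49\times0.409)\big]&<0.470 &&(W_t,\ \tau=0.38).
\end{align*}
Equations (\ref{norms}) and (\ref{sup}) then give $\int|\hat v_\dia|^2/W_b<13.2$ and $\int|\hat v_\air|^2/W_t<13.5$. Applying the Cauchy--Schwarz inequality to $\ip{v_\dia}{u}+\ip{v_\air}{u}$ yields
\begin{align*}
|\ip{v}{u_b}|^2&\le[13.2+2.56/(3\Delta)]R_b,\\
|\ip{v}{u_t}|^2&\le[13.5+2.86/\Delta]R_t .
\end{align*}
Both factors are below 17, so
\begin{equation}\label{obs}
|\psi_j|^2\le sR_j .
\end{equation}

The second step is to bound $R_b+R_t$ by the emitted power, including all reflections of the other modes between the ends. Let the even part of $\psi$ have end value $y$ and inward derivative $g$, and let the odd part be $c\sin\alpha z$. The jump of $\psi'$ at the source requires
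\begin{equation}\label{jump}
g\cos\theta-\alpha y\sin\theta=\tfrac12 .
\end{equation}
The fields $w_\pm$ have no source, so their fluxes $T_\pm$ are constant. Just inside the bottom (upper sign) and the top,
\begin{equation}
T_{b,t}=|g|^2+\alpha^2(|y|^2+|c|^2)\pm\alpha\Re c+T_-+T_+ .
\end{equation}
Put $\mathcal D(z)=\|w_+'\|^2+\ip{w_+}{Lw_+}$ and $D=\int\mathcal D\,dz$. Then $T_+\ge-D/h$ and $\sum_j\ip{w_+}{\partial_\text{in}w_+}_j=-D$. Equation (\ref{gap}) gives $T_-\ge\|w_-'\|^2+\|w_-\|^2/4\ge|\ip{w_-}{w_-'}|$. We sum $\Re\ip{u}{\partial_\text{in}u}$ over both ends, where the odd part of $\psi$ contributes $-\alpha|c|^2\sin2\theta\le0$. This gives
\begin{equation}\label{energy}
X_b+X_t+D\le2\Re\bar yg+2T_- .
\end{equation}
The jumps of $T$ at the trench floors and the top surface give
\begin{equation}\label{rellich}
T_b+\Delta\|u_{b,\air}\|^2\le2P_b,\qquad\Delta\|u_{t,\dia}\|^2\le T_t .
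\end{equation}
Add Eq.\ (\ref{energy}), three times the first of these, and the second. The flux $T_-$ cancels, leaving
\begin{align*}
7P\ge{}&R_b+R_t+2|g|^2-2\Re\bar yg\\
&+4\alpha\Re c+(1-2/h)D .
\end{align*}
By Eq.\ (\ref{obs}), $R_b+R_t\ge(2/s)(|y|^2+|c|^2\sin^2\theta)$. Since $s<4$, the terms in $y$ and $g$ total at least $(2/s)|y-sg/2|^2$. Equations (\ref{res}) and (\ref{jump}) show that this equals $1/(2s\alpha^2\sin^2\theta)$. The terms in $c$ total at least $-2s\alpha^2/\sin^2\theta$. Because $\sin^{-2}\theta=1+\alpha^2s^2/4\ge(1-4s^2\alpha^4)^{-1}$, we conclude that
\begin{equation}\label{power}
7P\ge\frac1{2s\alpha^2}+\Big(1-\frac2h\Big)D,\qquad P\ge\frac{\|v\|^2}{238\,\alpha^2}.
\end{equation}
The even part of $\Im\psi$ is $P\cos\alpha z$. Therefore
\[
Q=\frac{k^2}{P}\iint\epsilon|u|^2d\rho\,dz\ge\frac{k^2Ph}{2}>0.0405N^3,
\]
which is the second bound in Eq.\ (\ref{main}).

The last step replaces the distributed source by an NV. The imaginary part of the Green operator is positive semidefinite, so $[\Im u(\rho_o,z)]^2\le\mathcal G(z)P$. We average $\Im u(\rho_o,z)$ with the weight $(1-|z|/\ell)/\ell$ on $|z|<\ell=0.4/\alpha<h/7$. This removes odd functions and maps $\cos pz$ to $4\sin^2(p\ell/2)/(p\ell)^2$. The slow mode contributes at least $0.9867\,e(\rho_o)P$.

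For the other modes we use $|w(\rho_o)|^2\le\|w\|\|\partial_\rho w\|$ and $\|\partial_\rho w\|^2\le\ip{w}{Lw}+\|w\|^2$. Equations (\ref{rellich}) and (\ref{power}) give $D\le7.1P$ and $T_-\le2P+D/h\le2.05P$. Every component of $w_-$ has $p\ge1/2$, so its average at $\rho_o$ is at most $32\sqrt{T_-}/\ell^2<0.115\sqrt P$. For $w_+$,
\[
\mathcal D''=4\|Lw_+\|^2+4\ip{w_+'}{Lw_+'}\ge\mathcal D/4 .
\]
The averaging window is at least a distance 56 from both ends, so $D\ge4\mathcal D\sinh28$ on it. Hence $|w_+(\rho_o)|\le\sqrt{17\mathcal D}<10^{-5}\sqrt P$. At some height in the window, then,
\[
\sqrt{\mathcal G}\ge\frac{0.9867\times0.9894}{\alpha\sqrt{238}}-0.116>\frac{0.0609}{\alpha}.
\]
Equation (\ref{F0}) gives $F>0.0241N^2$, which completes the proof of Eq.\ (\ref{main}).

Finitely many trenches suffice. Filling in those beyond the $J$th changes $u$ by the response to a source $k^2(\epsilon_J-\epsilon)u$, whose norm tends to zero. By Eq.\ (\ref{apriori}) and interior regularity, $F_0$ and $Q$ converge as $J\to\infty$.

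Changing the mask or sloping the walls cannot improve the exponent in this symmetry class. For every profile $Z(\rho)$ and every emitter position in the layer,
\begin{equation}\label{upper}
F_0\le3\pi(h+5/2)^2<373\,(N+0.4)^2 .
\end{equation}
To prove this, let $u$ be the field of a unit dipole, so that $F_0=6\pi P$ and $P=\Im E_\phi$ at the emitter. The field $\xi=\Im u$ has no source. Its flux is at most $P$ in the substrate and nonnegative in the air. Hence $T[\xi]\le P$ everywhere, and $\Delta\int\xi(\rho,Z)^2d\rho\le P$. Moreover $\ip{\xi}{\xi'}'=2\|\xi'\|^2-T[\xi]$ and $\ip{\xi}{\partial_\text{in}\xi}_j\ge-P_j/2$, so $2\|\xi'\|_*^2\le(h+\frac12)P$. Integrating from the surface,
\[
\|\xi(z)\|\le\sqrt{P/\Delta}+\sqrt h\,\|\xi'\|_*\le(h+2)\sqrt{P/2}.
\]
At a distance $\zeta$ outside the layer the same bound holds with $h+\zeta$ in place of $h$.

The function $\Phi=e^{i\phi}\xi/\sqrt{2\pi\rho}$ obeys the scalar Helmholtz equation in three dimensions. It is therefore the convolution of $(1+k^2\epsilon)\Phi$ with $e^{-r}/4\pi r$, where $1+k^2\epsilon\le2$. On a plane at height $\zeta$ this kernel has $L^2$ norm at most $e^{-|\zeta|}/\sqrt{16\pi|\zeta|}$. Evaluating at the emitter,
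\[
P\le\sqrt{2P}\int\frac{(h+2+|\zeta|)e^{-|\zeta|}}{\sqrt{16\pi|\zeta|}}\,d\zeta=(h+\tfrac52)\sqrt{P/2},
\]
which gives Eq.\ (\ref{upper}).

Deep etching also addresses sidewall scattering. Reference \cite{barclay} estimated a roughness limit $Q<1.7\times10^4$ for its thinner disk, using a model in which the walls are vertically striated \cite{borselli}. In a deep etch such roughness merely changes the cross-section, so it can be treated to all orders.

Let $\epsilon=\epsilon(x,y)$ be any diamond-air pattern in the layer. Any bounded lossless dielectric, such as a GaP cap or a rough floor, may lie above or below it. Suppose that the two-dimensional pattern has a square-integrable TM mode $E_z$ at vacuum wavenumber $k_o$, and that $k_o$ is a distance $\delta>0$ from its TE spectrum. Let $S=\int\epsilon|E_z|^2dxdy/(n^2|E_z(\mathbf r_o)|^2)$ be the mode area at a point $\mathbf r_o$ in the diamond. Then a vertical dipole at $\mathbf r_o$, at mid-depth, has
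\begin{equation}\label{rough}
\sup_{|k-k_o|\le1/h}F(k)\ge\Big[\frac{\sqrt3}{\pi}-o(1)\Big]\frac{\delta\,h}{n^3k_o^2S}
\end{equation}
as $h\to\infty$. No symmetry is assumed.

To derive this, write the self-adjoint Maxwell operator in the layer as $M=M_0-iB\partial_z$, with the norm $\int(\epsilon|\mathbf E|^2+|\mathbf H|^2)$. Here $M_0$ preserves polarization, while $B(\mathbf E,\mathbf H)=(-\hat{\mathbf z}\times\mathbf H/\epsilon,\ \hat{\mathbf z}\times\mathbf E)$ exchanges TM and TE and has norm at most 1. Let $\Psi_0$ be the normalized TM mode. The TE field $\Psi_1=-(M_0-k_o)^{-1}B\Psi_0$ has norm at most $1/\delta$. Take $\chi=\cos^2(\pi z/h)$ in the layer and zero outside, and set $\Psi=\chi\Psi_0-i\chi'\Psi_1$. The terms in $\chi'$ cancel, so
\[
(M-k_o)\Psi=-\chi''B\Psi_1 .
\]
The norm of this residual is at most $\sigma=\sqrt2\,\pi^2h^{-3/2}/\delta$, and $\|\Psi\|^2=3h/8+O(1/h)$.

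Let $\Lambda$ be the vector whose inner product with a field averages $E_z$ over a small fixed ball around the dipole. For a solution at wavenumber $k$, this average is the central value times a continuous factor $m(k)$, nonzero near $k_o$. The spectral measure of $\Lambda$ thus has density $m^2F\,nk^2/6\pi^2$; a singular part counts as $F=\infty$. Let $\Gamma$ bound this density on $|k-k_o|\le1/h$. Inserting $(M-k_o+i\eta)^{-1}$ and its inverse, the Cauchy--Schwarz inequality gives
\[
|\ip{\Lambda}{\Psi}|^2\le\big(\pi\Gamma/\eta+h^2\|\Lambda\|^2\big)\big(\sigma^2+\eta^2\|\Psi\|^2\big).
\]
For $\eta=\sigma/\|\Psi\|$ the right side is $2\pi\Gamma\sigma\|\Psi\|+O(1/h)$. The left side tends to $m(k_o)^2/(2n^2S)$, and Eq.\ (\ref{rough}) follows.

The hypotheses can be met whenever a periodic diamond-air pattern has a gap for both polarizations. Cerjan and Fan \cite{cerjan} computed such gaps for index ratios down to 2.1, a range that includes diamond, and we take their numerical result as given. Filling a large disk with diamond leaves the spectrum in the gap discrete \cite{figotin}. A plane wave smoothly cut off to the disk shows that this spectrum contains a TM eigenvalue.

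If a TE eigenvalue coincides with it, we finely perforate a small part of the disk. In the homogenized limit TM fields see the mean permittivity and TE fields the in-plane effective permittivity. The first can be varied with the second fixed, since every value between the Hashin--Shtrikman bounds is attained \cite{milton}. This moves the TM eigenvalue alone, and the two stay apart for a sufficiently fine perforation.

Now roughen all the walls by an in-plane displacement whose gradient is at most $\vartheta$ and which vanishes near the NV. After a change of variables, the quadratic forms of both polarizations change by a relative amount $O(\vartheta)$. The spectra near $k_o$, and the isolated TM eigenspace, then change by $O(\vartheta)$ \cite{kato}. So does the value of each field in that eigenspace at the NV, by interior regularity. For $\vartheta$ below a threshold \emph{independent of $h$}, some TM mode therefore keeps $\delta/S$ bounded below. By Eq.\ (\ref{rough}), the peak $F$ grows at least linearly with depth for every realization of the roughness.

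These results show that neither a second material nor an undercut is needed for strong NV emission enhancement on a bulk diamond chip. At $\lambda=637$ nm, Eq.\ (\ref{main}) guarantees $F>[17,48,176]$ for $N=[27,45,86]$, that is $h\approx[7.1,11.8,22.6]~\mu$m, with the NV 150 nm from the nearest surface. The last of these devices has $Q>25000$. With the rates $[\gamma,\gamma_\text{ZPL}]/2\pi=[13,0.4]$ MHz of Ref.\ \cite{barclay}, and sideband emission taken as unchanged, it sends over 84\% of the total emission into the ZPL.

These are bounds for ideal structures, and they do not supersede the measured records of Refs.\ \cite{yama,burek,ding}. The depths far exceed the 600 nm etched in Ref.\ \cite{barclay}. The lower bounds do not cover absorption, taper or roughness that varies with height, and we have not evaluated the threshold on $\vartheta$. The prefactors in Eqs.\ (\ref{main}) and (\ref{upper}) are also far apart, so numerical optimization may reach the same enhancement with a much shallower etch.

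\end{document}
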